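\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pt}{\partial_t}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf u}
\newcommand{\vq}{\mathbf q}
\newcommand{\vf}{\mathbf f}
\newcommand{\vM}{\mathbf M}
\newcommand{\vN}{\mathbf N}
\newcommand{\vJ}{\mathbf J}
\newcommand{\vK}{\mathbf K}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathcal A}
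\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\title{\bf Anomalous drag and the failure of weak--strong uniqueness for the Baer--Nunziato system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inviscid seven-equation Baer--Nunziato system on the torus, with relaxation of the pressures, velocities and temperatures. We prove that its bounded entropy solutions violate weak--strong uniqueness in every dimension $d\geq2$. Each smooth initial state whose slip velocity is subsonic and nowhere zero gives rise to a classical solution and to infinitely many other entropy solutions. More generally, every smooth flow driven by an additional interphase drag is a uniform limit of entropy solutions of the original system with the same data. The volume fraction $\alpha$ of these solutions is smooth for $t>0$, so the non-conservative products are unambiguous, and it satisfies $|\nabla\alpha|\leq C/t$. This rate is critical: for subsonic slip we prove weak--strong uniqueness as soon as $\nabla\alpha\in L^1_tL^\infty_x$, the other unknowns being merely bounded. The first result rests on a convex integration scheme that generates form drag. The second uses a relative entropy with a pseudo-differential corrector.
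\end{abstract}

\section{Introduction}

Averaged models of two-phase flow replace the interfaces between the constituents by a volume fraction. When each phase keeps its own velocity, the pressure acting on the unresolved interfaces transfers momentum between the phases, and the equations lose their conservative form. The standard model of this type is due to Baer and Nunziato \cite{BN}. It was designed for granular explosives, see \cite{Bdzil}, and is now widely used to compute compressible multiphase flows \cite{SA}. Its solutions develop shocks, so one works with weak solutions obeying the second law of thermodynamics. A basic requirement for such a notion is \emph{weak--strong uniqueness}: an entropy solution should agree with the classical solution having the same data, as long as the latter exists.

Let the indices $k=1$ and $k=2$ refer to the gas and to the solid, and let $\alpha_2=\alpha$, $\alpha_1=1-\alpha$ be their volume fractions. Without mass transfer and configurational pressure, the system is
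\begin{subequations}\label{BN}
\begin{align}
\pt\alpha+\vu_2\cdot\nabla\alpha&=S,\label{BNa}\\
\pt m_k+\Div\vq_k&=0,\\
\pt\vq_k+\Div(\vq_k\otimes\vu_k)+\nabla(\alpha_kp_k)&=(-1)^k\,\vN,\\
\pt E_k+\Div\big((E_k+\alpha_kp_k)\vu_k\big)&=(-1)^k(\vu_2\cdot\vN+\cQ).
\end{align}
\end{subequations}
Here $m_k=\alpha_k\vr_k$, $\vq_k=m_k\vu_k$ and $E_k=m_k(e_k+\frac12|\vu_k|^2)$. The exchange terms are
\begin{equation}\label{sources}
\begin{gathered}
\vN=p_1\nabla\alpha+\vM,\qquad \vM=\kappa(\alpha)(\vu_1-\vu_2),\\
S=a(\alpha)(p_2-p_1),\qquad \cQ=h(\alpha)(\vt_1-\vt_2)-p_*S,
\end{gathered}
\end{equation}
where $\vt_k$ are the temperatures and $a,\kappa,h$ are smooth positive functions on $(0,1)$. The pressure $p_*=\lambda p_1+(1-\lambda)p_2$, with $\lambda\in[0,1]$ fixed, distributes the compaction work between the phases. We call $\vu_1-\vu_2$ the \emph{slip}.

Two obstacles appear when a weak solution is compared with a smooth one, marked by a tilde. The entropy is not strictly convex, and it does not control $\alpha-\tilde\alpha$. More seriously, the relative entropy balance contains the term
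\begin{equation}\label{bad}
\int\tilde\vt_1^{-1}\,(p_1-\tilde p_1)\,(\tilde\vu_1-\tilde\vu_2)\cdot\nabla(\alpha-\tilde\alpha)\dx ,
\end{equation}
which is quadratic but loses a derivative. Physically, it is the work of the form drag exerted by the gas on small corrugations of the solid. The aim of this paper is to show that \eqref{bad} destroys weak--strong uniqueness, and to find the regularity at which the principle is restored.

\medskip
\noindent\textbf{Relation to existing theories.}
Three groups of results are close to ours.

The first concerns conservation laws with a uniformly convex entropy. For these, weak--strong uniqueness of bounded entropy solutions is the theorem of Dafermos \cite{Daf} and DiPerna \cite{DiP}. Convex integration, brought to fluid dynamics by De Lellis and Sz\'ekelyhidi \cite{DS09,DS10}, yields non-unique entropy solutions of the compressible Euler equations \cite{CDK,FKKM}, and non-unique admissible solutions of a conservative one-velocity two-fluid model \cite{LZ}. For the Euler equations, such bounded solutions cannot branch off a smooth flow during its lifespan.

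The second concerns viscous two-fluid models. With a common velocity, weak--strong uniqueness was proved by Jin and Novotn\'y \cite{JN} for a transported volume fraction, by Li, Luk\'a\v cov\'a-Medvid'ov\'a, Pokorn\'y and Zatorska \cite{LLPZ} for the algebraic closure, and by Chaudhuri, Pokorn\'y and Zatorska \cite{CPZ} for pressure relaxation. In \cite{LLPZ,CPZ} the relative energy is supplemented by $\int|\alpha-\tilde\alpha|^2$, which is estimated through the equation for the volume fraction. We use this device to remove the first obstacle. The term \eqref{bad} is absent from these models. Chiarello, Donatelli, Parmeshwar and Zatorska \cite{CDPZ} recently obtained weak--strong uniqueness with two velocities and one pressure. There, degenerate viscosities provide bounds on the gradients of the densities, which have no counterpart for \eqref{BN}.

The third concerns \eqref{BN} itself. Its characteristic structure was analysed by Embid and Baer \cite{EB}. Coquel, H\'erard, Saleh and Seguin \cite{CHSS} proved that the entropy is convex but not strictly convex, and found a symmetric form away from resonance. If $\alpha$ jumps, the product $p_1\nabla\alpha$ requires a convention, such as a family of paths \cite{DLM}. We are not aware of an earlier result, positive or negative, on weak--strong uniqueness for \eqref{BN}.

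\medskip
\noindent\textbf{Main results and novelty.}
Our first result, Theorem \ref{t:drag}, states that entropy solutions do not determine the drag between the phases. Add to $\vN$ any smooth force that opposes the slip, and let $\bar V$ be a smooth solution of the modified system. Then, for $d\geq2$, entropy solutions of the \emph{unmodified} system with the same data approximate $\bar V$ uniformly. As a consequence, weak--strong uniqueness fails for an open set of smooth data, and for every uniform flow with non-zero slip, however small (Corollary \ref{c:fail}). The solutions conserve the masses, the total momentum and the total energy locally, and each phase satisfies its own entropy inequality. They have no vacuum, and $\alpha$ is smooth for $t>0$. The failure is therefore unrelated to the choice of paths.

The mechanism is a feedback loop. The extra drag releases energy, and part of it sustains velocity and density fluctuations in the gas, of variance proportional to $t$. These can balance oscillations of $p_1$ of size $t$. Through the relaxation law \eqref{BNa}, such oscillations are tied to slowly drifting corrugations of $\alpha$ with slope $1/t$. The product $p_1\nabla\alpha$ then has a mean of order one, which is the extra drag.

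Our second result, Theorem \ref{t:ws}, shows that the slope $1/t$ is critical. If the smooth solution has subsonic slip and the entropy solution satisfies $\nabla\alpha\in L^1(0,T;L^\infty)$, then the two coincide. We cancel \eqref{bad} by a nonlocal corrector, which describes the linearized flow of the gas past the corrugation $\alpha-\tilde\alpha$. That this flow exerts no force to leading order is a form of d'Alembert's paradox.

Several tools are borrowed. The splitting of the force into primitive pieces, removed one at a time, follows Nash \cite{Nash}. The Baire argument and the use of Carath\'eodory's theorem come from \cite{DS09,DS10}. The energy flux was included among the relaxed unknowns by Gebhard and Kolumb\'an \cite{GK} and by Markfelder \cite{Mar}; we add the entropy, its flux and the exchange terms. The logarithmic estimate that closes the uniqueness proof goes back to Yudovich \cite{Yud}.

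\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{s:form} lists the constitutive assumptions and the algebraic properties of the system. Section \ref{s:main} defines entropy solutions and states the results. Theorem \ref{t:drag} is proved in Section \ref{s:constr}. We derive the corrected relative entropy inequality in Section \ref{s:rel} and deduce Theorem \ref{t:ws} in Section \ref{s:ws}.

\section{Formulation of the problem}\label{s:form}

We work on $\Omega=\mathbb T^d$. Smooth means $C^\infty$, and repeated indices $j$ are summed.

\subsection{Thermodynamics}

Each phase satisfies Gibbs' relation $\vt_k\,{\rm d}s_k={\rm d}e_k+p_k\,{\rm d}(1/\vr_k)$, with $\vr_k,\vt_k>0$, and is thermodynamically stable. By this we mean that the admissible values of $(\vr_k,\vr_k\vu_k,\vr_ke_k+\frac12\vr_k|\vu_k|^2)$ form an open convex set $\cU_k$, on which $\eta_k=-\vr_ks_k$ is smooth with positive definite Hessian. The sound speeds $c_k$ are then positive. The solid is otherwise arbitrary; it may be a stiffened gas, for instance. The gas is ideal:
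\begin{equation}\label{ideal}
p_1=\vr_1\vt_1,\qquad e_1=c_v\vt_1,\qquad s_1=c_v\log\vt_1-\log\vr_1,\qquad c_v>0 .
\end{equation}
We set $U_k=(m_k,\vq_k,E_k)$ and write $F_k(\alpha,U_k)$ for the flux of $U_k$ in \eqref{BN}. The unknown $V=(\alpha,U_1,U_2)$ takes values in the open convex set
\[
\cU=\{V:\ 0<\alpha<1,\ U_k/\alpha_k\in\cU_k\}.
\]
By the \emph{forced system} we mean \eqref{BN} with
\begin{equation}\label{forced}
\vN=p_1\nabla\alpha+\vM+\vf ,
\end{equation}
where $\vf(t,x)$ is a given field.

Let $D_k=\pt+\vu_k\cdot\nabla$. For smooth solutions, the three balance laws of phase $k$ and Gibbs' relation give
\begin{equation}\label{gibbs}
m_k\vt_kD_ks_k=(-1)^k\big[(\vu_2-\vu_k)\cdot\vN+\cQ+p_kD_k\alpha\big].
\end{equation}
Together with \eqref{BNa}, this yields, for the forced system,
\begin{equation}\label{entr}
\pt(m_1s_1)+\Div(\vq_1s_1)=\Sigma_1+\frac{\vf\cdot(\vu_1-\vu_2)}{\vt_1},\qquad
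\pt(m_2s_2)+\Div(\vq_2s_2)=\Sigma_2,
\end{equation}
where
\[
\Sigma_1=\frac{(\vu_1-\vu_2)\cdot\vM-\cQ-p_1S}{\vt_1},\qquad \Sigma_2=\frac{\cQ+p_2S}{\vt_2}.
\]
By \eqref{sources}, $\Sigma_1+\Sigma_2\geq0$.

The mathematical entropy is $\eta(V)=-m_1s_1-m_2s_2=\sum_k\alpha_k\eta_k(U_k/\alpha_k)$, and
\[
\eta(V|\tilde V)=\eta(V)-\eta(\tilde V)-D\eta(\tilde V)(V-\tilde V).
\]
The Hessian $\cH=D^2\eta$ is positive definite in the variables $(U_1,U_2)$. Hence, on a compact convex subset of $\cU$, the function $\eta+C\alpha^2$ is uniformly convex for $C$ large. On compact subsets of $\cU$ we thus have
\begin{equation}\label{coerc}
C^{-1}|V-\tilde V|^2\leq\eta(V|\tilde V)+C|\alpha-\tilde\alpha|^2 .
\end{equation}

\subsection{Algebraic structure}

We write \eqref{BN} as
\begin{equation}\label{abs}
\pt V+\partial_j\cF^j(V)=\cB^j(V)\partial_j\alpha+\cG(V).
\end{equation}
For a vector $X$ in the state space, $X_0$ denotes its $\alpha$-component. Thus $\cF^j_0=0$ and $\cB^j_0=-u_2^j$. Define
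\[
\cA^jX=D\cF^jX-\cB^jX_0,\qquad \cA(\xi)=\xi_j\cA^j,\qquad \ell^j(X)=D\eta\,\big(D\cB^jX\big).
\]
The computation leading to \eqref{entr} is pointwise, with $\nabla V$ arbitrary. It shows that $D\eta\,\cG=-\Sigma_1-\Sigma_2$ and that $\Phi=-\vq_1s_1-\vq_2s_2$ satisfies $D\Phi^j=D\eta\,\cA^j$. We differentiate the last identity and use the symmetry of $D^2\Phi^j$ and $D^2\cF^j$. This gives
\begin{equation}\label{sym}
\cH(X,\cA^jY)-\ell^j(X)Y_0=\cH(Y,\cA^jX)-\ell^j(Y)X_0\qquad\text{for all }X,Y.
\end{equation}
We call a state \emph{subsonic} if $|\vu_1-\vu_2|<c_1$.

\begin{lemma}\label{l:R}
For subsonic $V$ and $\xi\neq0$ there is a real vector $R(V,\xi)$ such that
\[
R_0=1,\qquad \cA(\xi)R=(\vu_2\cdot\xi)R .
\]
It is smooth in $(V,\xi)$, and even and homogeneous of degree zero in $\xi$.
\end{lemma}

\begin{proof}
In the variables $(\alpha,p_k,\vu_k,s_k)$, the principal part of \eqref{BN} is $D_2\alpha=0$, $D_ks_k=0$ and
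\begin{align*}
\vr_1D_1\vu_1+\nabla p_1&=0,&
D_1p_1+\vr_1c_1^2\Big(\Div\vu_1-\frac{(\vu_1-\vu_2)\cdot\nabla\alpha}{\alpha_1}\Big)&=0,\\
\vr_2D_2\vu_2+\nabla p_2+\frac{p_2-p_1}{\alpha}\nabla\alpha&=0,&
D_2p_2+\vr_2c_2^2\Div\vu_2&=0 .
\end{align*}
Let $w=(\vu_1-\vu_2)\cdot\xi$. We must solve the linear system obtained by replacing $D_2$, $D_1$, $\nabla$ with $0$, $w$, $\xi$. A solution is given by $\dot\alpha=1$, $\dot s_k=0$, $\dot\vu_2=0$, $\dot p_2=(p_1-p_2)/\alpha$ and
\[
\dot\vu_1=\frac{c_1^2\,w\,\xi}{\alpha_1(c_1^2|\xi|^2-w^2)},\qquad
\dot p_1=-\frac{\vr_1c_1^2\,w^2}{\alpha_1(c_1^2|\xi|^2-w^2)} .
\]
The denominator is positive at subsonic states.
\end{proof}

\section{Definitions and main results}\label{s:main}

\subsection{Entropy solutions}

\begin{df}\label{d:sol}
A measurable function $V$ on $(0,T)\times\Omega$ is an \emph{entropy solution} of \eqref{BN} with initial datum $V^{\rm in}$ if the following conditions hold.
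\begin{itemize}
\item $V$ takes values in a compact subset of $\cU$, and $\alpha\in W^{1,1}_{\rm loc}((0,T)\times\Omega)$.
\item The equations \eqref{BN} hold in $\mathcal D'((0,T)\times\Omega)$.
\item For $k=1,2$ we have $\pt(m_ks_k)+\Div(\vq_ks_k)\geq\Sigma_k$ in $\mathcal D'((0,T)\times\Omega)$.
\item $\operatorname{ess\,lim}_{t\to0}\|V(t)-V^{\rm in}\|_{L^2(\Omega)}=0$.
\end{itemize}
\end{df}

All products in \eqref{BN} are then products of functions. The class is deliberately narrow, which strengthens the non-uniqueness statements below.

\subsection{Local-in-time smooth solutions}

\begin{prop}\label{p:loc}
Let $\vf$ be smooth, and let $V^{\rm in}:\Omega\to\cU$ be smooth and subsonic. Then the forced system has a smooth solution with datum $V^{\rm in}$ on $[0,T]\times\Omega$ for some $T>0$.
\end{prop}

\begin{proof}
We use the following classical theorem; see \cite[Chapter 16, \S2]{Tay} and \cite[Chapter 7]{Met}. Suppose that $\cA(\xi)$ is symmetric with respect to a scalar product that is smooth in $(V,\xi)$, $\xi\neq0$, and homogeneous of degree zero in $\xi$. Then $\pt V+\cA^j(V)\partial_jV=G(t,x,V)$, with $G$ smooth, has a local smooth solution for smooth periodic data.

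Set $PX=X-X_0R(V,\xi)$, so that $(PX)_0=0$. Since $(\cA(\xi)X)_0=(\vu_2\cdot\xi)X_0$, Lemma \ref{l:R} gives $P\cA(\xi)=\cA(\xi)P$. By \eqref{sym}, the scalar product $\cH(PX,PY)+X_0Y_0$ has the required properties on the open set of subsonic states.
\end{proof}

\subsection{Failure of weak--strong uniqueness}

\begin{thm}\label{t:drag}
Let $d\geq2$ and $T>0$. Let $\vf$ be smooth, and let $\bar V:[0,T]\times\Omega\to\cU$ be a smooth solution of the forced system such that
\begin{equation}\label{drag}
\vf\cdot(\bar\vu_1-\bar\vu_2)>0\qquad\text{on }[0,T]\times\Omega .
\end{equation}
Then, for every $\delta>0$, the unforced system \eqref{BN}--\eqref{sources} has infinitely many entropy solutions $V$ with initial datum $\bar V(0)$ such that $\|V-\bar V\|_{L^\infty((0,T)\times\Omega)}\leq\delta$ and
\begin{equation}\label{rate}
\alpha\in C^\infty((0,T]\times\Omega),\qquad |\pt\alpha|+|\nabla\alpha|\leq\frac{C_\delta}{t}.
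\end{equation}
Moreover, $\alpha$, $U_2$ and $p_1$ are continuous on $[0,T]\times\Omega$ and differ from $\bar\alpha$, $\bar U_2$ and $\bar p_1$ by at most $C_\delta t$.
\end{thm}

In particular, the set of entropy solutions with a given datum need not be closed under uniform convergence.

\begin{cor}\label{c:fail}
Let $d\geq2$ and let $V^{\rm in}:\Omega\to\cU$ be smooth. Assume either that
\[
0<|\vu_1^{\rm in}-\vu_2^{\rm in}|<c_1^{\rm in}\quad\text{on }\Omega,
\]
or that $V^{\rm in}$ is constant with $\vu_1^{\rm in}\neq\vu_2^{\rm in}$. Then, for every sufficiently small $T>0$, system \eqref{BN} with datum $V^{\rm in}$ has a smooth solution on $[0,T]\times\Omega$, and also infinitely many entropy solutions satisfying \eqref{rate}.
\end{cor}

\begin{proof}
Solve the forced system once with $\vf=0$ and once with $\vf=\vu_1^{\rm in}-\vu_2^{\rm in}$. In the first case of the statement we use Proposition \ref{p:loc}; in the second, the system reduces to ordinary differential equations. The solution with $\vf\neq0$ satisfies \eqref{drag} for a short time, and Theorem \ref{t:drag} applies.
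\end{proof}

\begin{rmk}[No source at $t=0$]
For the solutions of Theorem \ref{t:drag},
\[
p_1\nabla\alpha=(p_1-\bar p_1)\nabla\alpha-\alpha\nabla\bar p_1+\nabla(\bar p_1\alpha)
\]
is the sum of a bounded function and the gradient of a bounded function. The other non-conservative products have the same structure. Written in this way, the equations also hold against test functions that do not vanish at $t=0$, with the usual initial terms.
\end{rmk}

\subsection{Conditional weak--strong uniqueness}

\begin{thm}\label{t:ws}
Let $d\geq1$, and let $\tilde V$ be a smooth subsonic solution of \eqref{BN} on $[0,T]\times\Omega$. Let $V$ be an entropy solution with datum $V^{\rm in}$ such that
\begin{equation}\label{crit}
g(t):=1+\|\nabla\alpha(t)\|_{L^\infty(\Omega)}\in L^1(0,T).
\end{equation}
Then, for a.e. $t\in(0,T)$,
\begin{equation}\label{stab}
\|V(t)-\tilde V(t)\|_{L^2}\leq C\,\|V^{\rm in}-\tilde V(0)\|_{L^2}^{\exp(-C\int_0^tg)} .
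\end{equation}
The constant $C$ depends only on the constitutive laws, on $\tilde V$ and on a compact subset of $\cU$ containing the values of $V$. In particular, $V=\tilde V$ if $V^{\rm in}=\tilde V(0)$.
\end{thm}

By Corollary \ref{c:fail}, for $d\geq2$ the space $L^1(0,T)$ in \eqref{crit} cannot be replaced by weak $L^1$, nor by $L^r$ with $r<1$.

\begin{rmk}[The role of the slip]
A constant state $\tilde V$ with equal velocities, pressures and temperatures is unique among all entropy solutions. Indeed, by Gibbs' relation, $D\eta(\tilde V)V$ is then a linear combination of $m_1$, $m_2$, $\vq_1+\vq_2$ and $E_1+E_2$. Hence $\int_\Omega\eta(V|\tilde V)\dx$ does not increase, and it vanishes if $V^{\rm in}=\tilde V$. Since
\[
\eta(V|\tilde V)=\sum_k\alpha_k\,\eta_k\big(U_k/\alpha_k\,\big|\,\tilde U_k/\tilde\alpha_k\big),
\]
the intrinsic states are constant. The continuity equation of the solid then gives $\alpha=\tilde\alpha$.
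\end{rmk}

\begin{rmk}[Scope]
The proof of Theorem \ref{t:drag} uses \eqref{ideal} and the positivity of all three coefficients $a,\kappa,h$. The proof of Theorem \ref{t:ws} uses neither. We make no claim of non-uniqueness when the slip vanishes somewhere, nor about whether our solutions arise as vanishing viscosity limits.
\end{rmk}

\section{Construction of the entropy solutions}\label{s:constr}

This section contains the proof of Theorem \ref{t:drag}. We relax the system and describe how one oscillation is added. We then build a subsolution that still carries an extra force, convert this force into form drag, and finally remove the relaxation.

\subsection{The relaxed system}

We split the state into
\[
\zeta=(\alpha,U_2,p_1),\qquad v=(m_1,\vu_1).
\]
The map $V\mapsto(\zeta,v)$ is a smooth change of variables. By \eqref{ideal}, $m_1e_1=c_v\alpha_1p_1$ depends only on $\zeta$. The total momentum flux equals $\Pi+\Gamma(\zeta)\II$, where
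\[
\Pi=\sum_k\vq_k\otimes\vu_k+\frac2d(m_1e_1+m_2e_2)\II,\qquad
\Gamma(\zeta)=\alpha_1p_1+\alpha_2p_2-\frac2d(c_v\alpha_1p_1+m_2e_2).
\]
Note that $\frac12\tr\Pi=E_1+E_2$. With $\vJ=\sum_k(E_k+\alpha_kp_k)\vu_k$, we set
\[
Z(\zeta,v)=\big(m_1+m_2,\ \vq_1+\vq_2,\ \Pi,\ \vJ,\ m_1s_1,\ \vq_1s_1,\ \vM,\ \cQ\big)\in\R^N .
\]
From now on these quantities are treated as independent unknowns,
\[
z=(m,\vq,\Pi,\vJ,\cS,\vK,\vM,\cQ)\in\R^N,\qquad \Pi\ \text{symmetric}.
\]
Given a function $\sigma$, the \emph{relaxed system} for $(\zeta,z,\vf)$ consists of the equations
\begin{equation}\label{R1}
\begin{aligned}
\pt m+\Div\vq&=0,&\pt\vq+\Div\Pi+\nabla\Gamma(\zeta)&=0,\\
\tfrac12\pt\tr\Pi+\Div\vJ&=0,&\pt\cS+\Div\vK&=\sigma,
\end{aligned}
\end{equation}
together with
\begin{gather}
\pt\alpha+\vu_2\cdot\nabla\alpha=a(\alpha)(p_2-p_1),\label{R2}\\
\pt U_2+\Div F_2(\alpha,U_2)=(0,\ \vN,\ \vu_2\cdot\vN+\cQ),\qquad \vN=p_1\nabla\alpha+\vM+\vf .\label{R3}
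\end{gather}
Let $(\bar\zeta,\bar v)$ correspond to $\bar V$, and put $\bar z=Z(\bar\zeta,\bar v)$. By \eqref{entr}, the triple $(\bar\zeta,\bar z,\vf)$ solves the relaxed system with $\sigma=\bar\sigma$, where by \eqref{drag}
\[
\bar\sigma\geq\Sigma_1(\bar V)+2\sigma_*\qquad\text{for some constant }\sigma_*>0 .
\]
We fix $\delta>0$ so small that, for all $(t,x)$,
\begin{equation}\label{delta}
|\zeta-\bar\zeta(t,x)|\leq\delta,\quad|v-\bar v(t,x)|\leq\delta\quad\Longrightarrow\quad V\in\cU,\quad \Sigma_1(V)\leq\Sigma_1(\bar V(t,x))+\sigma_* .
\end{equation}
It suffices to construct solutions obeying the two bounds on the left.

For $|\zeta-\bar\zeta(t,x)|\leq\delta$ we define the constraint set and the \emph{margin}
\[
\cC(\zeta)=\{Z(\zeta,v):|v-\bar v(t,x)|\leq\delta\},\qquad
\mu(\zeta,z)=\min_{|e|=1}\ \max_{z'\in\cC(\zeta)}e\cdot(z'-z).
\]
The dependence on $(t,x)$ is not displayed. The margin is continuous, uniformly Lipschitz in $(\zeta,z)$ and concave in $z$. It is nonnegative exactly on the convex hull of $\cC(\zeta)$, and positive exactly on the interior of this hull. Let $Z_*(\zeta)$ be the mean of $Z(\zeta,\cdot)$ over the ball $|v-\bar v(t,x)|\leq\delta$.

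For a unit vector $\xi$ and $c\in\R$, the plane wave relations of \eqref{R1} at fixed $\zeta$ are
\begin{equation}\label{plane}
\vq\cdot\xi=cm,\qquad\Pi\xi=c\vq,\qquad\vJ\cdot\xi=\tfrac c2\tr\Pi,\qquad\vK\cdot\xi=c\cS .
\end{equation}

\begin{lemma}\label{l:geom}
\begin{enumerate}
\item[(i)] There is $\mu_*>0$, independent of $(t,x,\zeta)$, such that $\mu(\zeta,Z_*(\zeta))\geq\mu_*$.
\item[(ii)] $\mu(\zeta,z)=0$ for $z\in\cC(\zeta)$.
\item[(iii)] If $\vu_1\cdot\xi=\vu_1'\cdot\xi=c$, then $Z(\zeta,v)-Z(\zeta,v')$ satisfies \eqref{plane}.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta$. We have $\vt_1=\alpha_1p_1/m_1$ and $s_1={\rm const}-(c_v+1)\log m_1$, and $\kappa,h>0$. Therefore the constant $1$ and the $N$ components of $Z(\zeta,\cdot)$ span the same space as the $N+1$ functions
\[
1,\quad m_1,\quad m_1u_1^i,\quad m_1u_1^iu_1^l\ (i\leq l),\quad m_1|\vu_1|^2u_1^i,\quad m_1\log m_1,\quad u_1^i\,m_1\log m_1,\quad u_1^i,\quad \frac1{m_1}.
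\]
These are linearly independent on every open set. So $e\cdot Z(\zeta,\cdot)$ is not constant on the ball for $e\neq0$, and its maximum exceeds its mean. Compactness gives (i).

For fixed $\vu$, the function $m_1|\vu_1-\vu|^2$ is a non-constant affine function of $Z(\zeta,v)$. It is nonnegative and vanishes when $\vu_1=\vu$. Thus every point of $\cC(\zeta)$ lies on a supporting hyperplane, which is (ii).

Finally, the two gas states in (iii) have the same pressure and the same normal velocity $c$. The relations \eqref{plane} are the jump conditions for this contact discontinuity, and follow by substitution.
\end{proof}

\subsection{Adding one oscillation}

Let $B\subset(0,T]\times\Omega$ be a compact set contained in a small cube, on which the phase $\phi=\xi\cdot x-ct$ is well defined. A \emph{profile} is a smooth function of $(t,x,y)$ that vanishes for $(t,x)\notin B$ and is $2\pi$-periodic with zero mean in $y$. We denote by $\partial_y^{-1}$ the primitive with zero mean.

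We write $\cO(\omega^{-k})$ for any function $\omega^{-k}G(t,x,\omega\phi,\omega^{-1})$, where $G$ is smooth up to $\omega^{-1}=0$, periodic in its third argument and zero for $(t,x)\notin B$. The derivatives of such a function are $\cO(\omega^{1-k})$. The symbol $o(1)$ refers to uniform convergence as $\omega\to\infty$.

\begin{lemma}\label{l:loc}
Let $(m,\vq,\Pi,\vJ)$ be profiles satisfying the first three relations in \eqref{plane}. Evaluate them at $y=\omega\phi$. They can be corrected by $\cO(\omega^{-1})$ so that
\[
\pt m+\Div\vq=0,\qquad\pt\vq+\Div\Pi=0,\qquad\tfrac12\pt\tr\Pi+\Div\vJ=0
\]
hold exactly. The same is true for a pair $(m,\vq)$, the first relation and the first equation.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\xi$ is the first basis vector. Call the components $m$, $q^i$, $\Pi^{il}$, $J^i$ with $i,l\geq2$ free. Replace each free component $G$ by
\[
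\omega^{-3}\partial_1^3\big[(\partial_y^{-3}G)(t,x,\omega\phi)\big]=G(t,x,\omega\phi)+\cO(\omega^{-1}).
\]
Now solve the equations successively for $q^1$, for $\Pi^{i1}=\Pi^{1i}$ with $i\geq2$, for $\Pi^{11}$ and for $J^1$. Each equation prescribes $\partial_1$ of the new unknown. Its right-hand side contains at least $3$, $3$, $2$ and $1$ explicit factors $\partial_1$, respectively. Deleting one such factor gives a solution supported in $B$.

The leading terms of the resulting functions satisfy \eqref{plane}. These relations determine the remaining components from the free ones, so the leading terms are the given profiles.
\end{proof}

The next lemma is used in both parts of the construction.

\begin{lemma}\label{l:wave}
Let $(\zeta,z,\vf)$ be a smooth solution of the relaxed system on $(0,T]\times\Omega$. Assume that
\begin{equation}\label{nonres}
\nu:=c-\vu_2\cdot\xi\notin\{0,c_2,-c_2\}\qquad\text{on }B .
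\end{equation}
Let $\chi,\psi$ be smooth functions supported in $B$, let $\hat z\in\R^N$ satisfy \eqref{plane}, and set $b=\nu\chi/a(\alpha)$. Then, for large $\omega$, the relaxed system with the same $\sigma$ has a smooth solution $(\zeta',z',\vf')$ such that
\begin{gather*}
\alpha'=\alpha+\omega^{-1}\chi\sin\omega\phi,\qquad U_2'=U_2+o(1),\qquad p_1'=p_1+b\cos\omega\phi+o(1),\\
\vf'=\vf-\tfrac12b\chi\,\xi,\qquad |z'-z-\psi\hat z\cos\omega\phi|\leq C_0|b|+o(1).
\end{gather*}
The constant $C_0$ depends only on $d$ and $c_v$. The two solutions agree at every time $t$ for which $\{t\}\times\Omega$ does not meet $B$.
\end{lemma}

\begin{proof}
Define $\alpha'$ and $\vf'$ as in the statement.

\emph{Step 1. Response of the solid.} The matrix $A=D_{U_2}(F_2\cdot\xi)$ is the Jacobian of an Euler flux, with eigenvalues $\vu_2\cdot\xi$ and $\vu_2\cdot\xi\pm c_2$. By \eqref{nonres}, $A-c$ is invertible on $B$. Introduce the profile
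\[
\mathbf n=(p_1\chi\xi+b\nabla\alpha+\psi\hat\vM)\cos y+\tfrac12b\chi\xi\cos2y ,
\]
and let $W=(W^m,W^{\vq},W^E)$ be the profile that solves
\begin{equation}\label{W}
(A-c)\partial_yW+\partial_\alpha(F_2\cdot\xi)\,\chi\cos y=(0,\ \mathbf n,\ \vu_2\cdot\mathbf n+\psi\hat\cQ\cos y).
\end{equation}
The first row of \eqref{W} gives $W^{\vq}\cdot\xi=cW^m$. By Lemma \ref{l:loc} there is
\[
U_2'=U_2+\omega^{-1}W(t,x,\omega\phi)+\cO(\omega^{-2})
\]
that satisfies the continuity equation of the solid exactly.

\emph{Step 2. The pressure and the exchange terms.} We define $p_1'$ by \eqref{R2}. Since $(\pt+\vu_2\cdot\nabla)\phi=-\nu$,
\[
p_1'=p_1+b\cos\omega\phi+\cO(\omega^{-1}).
\]
Using $\cos^2y=\frac12+\frac12\cos2y$, we find
\[
p_1'\nabla\alpha'+(\vM+\psi\hat\vM\cos\omega\phi)+\vf'=\vN+\mathbf n(t,x,\omega\phi)+\cO(\omega^{-1}).
\]
On the other hand, the left-hand side of \eqref{R3} changes by the left-hand side of \eqref{W}, evaluated at $y=\omega\phi$, plus $\cO(\omega^{-1})$. We now \emph{define} $\vM'$ and $\cQ'$ by the momentum and energy equations in \eqref{R3}. Then \eqref{W} shows that
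\[
(\vM',\cQ')=(\vM,\cQ)+\psi(\hat\vM,\hat\cQ)\cos\omega\phi+\cO(\omega^{-1}).
\]

\emph{Step 3. The conservation laws.} To $(m,\vq,\Pi,\vJ)$ and to $(\cS,\vK)$ we add the exact waves that Lemma \ref{l:loc} provides for the profile $\psi\hat z\cos y$. It remains to compensate
\[
r=\Gamma(\zeta')-\Gamma(\zeta)=r_0\cos\omega\phi+\cO(\omega^{-1}),\qquad r_0=\alpha_1(1-2c_v/d)\,b .
\]
At each time we add to $\Pi$ the tensor
\[
\mathcal Tr=\frac1{d-1}\big(\II-d\,\nabla^2\Delta^{-1}\big)(r-\langle r\rangle),
\]
where $\langle r\rangle$ is the mean of $r$ over $\Omega$. This tensor is symmetric and traceless, and $\Div\mathcal Tr=-\nabla r$. Thus \eqref{R1} holds.

To estimate it, write $r=\Delta(-\omega^{-2}r_0\cos\omega\phi)+r_1$. Then $r_1=\cO(\omega^{-1})$, so $\|r_1(t)\|_{C^{1/2}(\Omega)}\leq C\omega^{-1/2}$. By the Schauder estimates, $\mathcal T$ is bounded on $C^{1/2}(\Omega)$. Therefore
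\[
\mathcal Tr=\frac{\II-d\,\xi\otimes\xi}{d-1}\,r_0\cos\omega\phi+o(1).
\]
This gives the bound on $z'$. The last assertion holds because $\mathcal T$ acts only in space.
\end{proof}

\subsection{A subsolution with an extra force}

The margin of $(\bar\zeta,\bar z)$ is zero. We first make it grow linearly in time.

\begin{prop}\label{p:init}
There are $\mu_0>0$, a smooth function $\sigma\geq\Sigma_1(\bar V)+\sigma_*$ and a solution $(\zeta^0,z^0,\vf^0)$ of the relaxed system, smooth on $[0,T]\times\Omega$, such that
\[
(\zeta^0,z^0)|_{t=0}=(\bar\zeta,\bar z)|_{t=0},\qquad \vu_2^0=\bar\vu_2,\qquad|\zeta^0-\bar\zeta|\leq\delta/3,\qquad\mu(\zeta^0,z^0)\geq\mu_0t .
\]
\end{prop}

\begin{proof}
\emph{Step 1. A direction pointing into the hull.} Let
\[
\dot z=Z_*(\bar\zeta)-\bar z+\dot p\,\partial_{p_1}Z(\bar\zeta,\bar v),
\]
with a smooth function $\dot p(t,x)$. The symmetry of the ball gives $\dot m=0$ and $\dot\vq=0$. Since $\frac12\partial_{p_1}\tr\Pi=c_v\alpha_1>0$, we can choose $\dot p$ so that also $\tr\dot\Pi=0$.

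For small $\ep\geq0$, let $\zeta^\ep$ be $\bar\zeta$ with $\bar p_1$ replaced by $\bar p_1+\ep\dot p$. Then
\[
\bar z+\ep\dot z=(1-\ep)Z(\zeta^\ep,\bar v)+\ep Z_*(\zeta^\ep)+O(\ep^2).
\]
By concavity and Lemma \ref{l:geom},
\begin{equation}\label{cone}
\mu(\zeta^\ep,\bar z+\ep\dot z)\geq\mu_*\ep-C\ep^2 .
\end{equation}

\emph{Step 2. Solving the equations.} Take $L\geq1$, $\ep_*>0$ and
\[
\ep(t)=\ep_*(e^{Lt}-1),\qquad \ep_1(t)=\int_0^t\ep\leq\frac{\ep(t)}L .
\]
As long as $\ep(T)$ is small, the $O(\cdot)$ terms in this proof have constants independent of $L$ and $\ep_*$. The same holds for their spatial derivatives of any fixed order. Set
\[
\alpha^0=\bar\alpha-\ep_1a(\bar\alpha)\dot p,\qquad U_2^0=\bar U_2+\ep_1(0,0,\dot\cQ),
\]
and define $p_1^0$ by \eqref{R2}. Then $\zeta^0=\zeta^{\ep}+O(\ep_1)$. Next, put
\[
(\vJ^0,\cS^0,\vK^0,\vM^0)=(\bar\vJ,\bar\cS,\bar\vK,\bar\vM)+\ep(\dot\vJ,\dot\cS,\dot\vK,\dot\vM).
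\]
We define $\vf^0$ and $\cQ^0$ by the momentum and energy equations in \eqref{R3}. The momentum equation gives $\vN^0=\bar\vN+O(\ep_1)$, and then the energy equation gives $\cQ^0=\bar\cQ+\ep\dot\cQ+O(\ep_1)$. Finally, let
\begin{align*}
\Pi^0&=\bar\Pi+\ep\dot\Pi-\frac2d\,\II\int_0^t\ep\Div\dot\vJ,\\
\vq^0&=\bar\vq-\int_0^t\Big(\Div(\Pi^0-\bar\Pi)+\nabla\big(\Gamma(\zeta^0)-\Gamma(\bar\zeta)\big)\Big),\\
m^0&=\bar m-\int_0^t\Div(\vq^0-\bar\vq),\qquad\quad \sigma=\pt\cS^0+\Div\vK^0 .
\end{align*}
Because $\tr\dot\Pi=0$, the equations \eqref{R1} hold. Because $\dot m=0$ and $\dot\vq=0$, we have $z^0=\bar z+\ep\dot z+O(\ep_1)$.

\emph{Step 3. Choice of the parameters.} By \eqref{cone},
\[
\mu(\zeta^0,z^0)\geq(\mu_*-C\ep-C/L)\,\ep,\qquad|\sigma-\bar\sigma|\leq C(\ep+\ep').
\]
We fix $L$ large and then $\ep_*$ small. Since $\ep\geq\ep_*t$, all the claims follow.
\end{proof}

The function $\sigma$ is fixed from now on.

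\subsection{Conversion of the force into form drag}

\begin{prop}\label{p:force}
The relaxed system with $\vf=0$ has a solution $(\zeta^1,z^1)$, smooth on $(0,T]\times\Omega$, such that
\begin{gather*}
|\zeta^1-\bar\zeta|\leq2\delta/3,\qquad|\zeta^1-\bar\zeta|+|z^1-\bar z|\leq Ct,\\
\mu(\zeta^1,z^1)\geq\mu_0t/2,\qquad|\pt\alpha^1|+|\nabla\alpha^1|\leq C/t .
\end{gather*}
\end{prop}

\begin{proof}
Let $\tau>0$ be small. In this proof the constants $C$ do not depend on $\tau$.

\emph{Step 1. Decomposition of the force.} For $n\geq0$ put
\[
t_n=2^{-n}T,\qquad I_n=[t_n/2,2t_n]\cap(0,T],\qquad\nu_n=\tau^2t_n^2 .
\]
Choose smooth functions $\theta_n(t)$, supported in $I_n$, with $\sum_n\theta_n^2=1$ on $(0,T]$. For each $n$, choose finitely many smooth functions $\varphi_{n,l}$ with $\sum_l\varphi_{n,l}^2=1$ on $[0,T]\times\Omega$. We take their supports in cubes that overlap at most $2^{d+1}$ times, and are so small that $\bar\vu_2$ oscillates by at most $\nu_n/4$ on each.

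Let $\Lambda_0=1+\max|\vf^0|$, and let $\mathbf e_i$ be the coordinate vectors. Enumerate, in order of increasing $n$, the pairs
\[
(G_k,\xi_k)=\Big(\theta_n\,\varphi_{n,l}\sqrt{\tfrac12(\Lambda_0\pm\vf^0\cdot\mathbf e_i)},\ \pm\mathbf e_i\Big),\qquad k=1,2,\dots
\]
The functions $G_k$ are smooth, $|G_k|\leq C$, and
\[
\vf^0=\sum_kG_k^2\,\xi_k\qquad\text{on }(0,T]\times\Omega .
\]
Each point lies in at most $6d\cdot2^{d+1}$ of their supports.

\emph{Step 2. Removing one piece.} Starting from $(\zeta^0,z^0,\vf^0)$, we apply Lemma \ref{l:wave} for $k=1,2,\dots$, always with $\psi=0$. We maintain the bound
\begin{equation}\label{ind}
|\alpha-\alpha^0|+|U_2-U_2^0|+|\vu_2-\bar\vu_2|\leq\tau^2t^2/16 .
\end{equation}
At step $k$, with associated index $n$, let $B=\operatorname{supp}G_k$ and $\xi=\xi_k$. Let $c$ be $\nu_n$ plus the value of $\bar\vu_2\cdot\xi$ at some point of $B$. By \eqref{ind}, the current function $\nu=c-\vu_2\cdot\xi$ satisfies
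\[
\nu_n/2\leq\nu\leq3\nu_n/2\qquad\text{on }B .
\]
Hence \eqref{nonres} holds if $\tau$ is small. We choose $\chi=G_k\sqrt{2a(\alpha)/\nu}$. Then
\[
\vf'=\vf-G_k^2\xi_k,\qquad|b|\leq C\tau t,\qquad|\chi|\leq\frac C{\tau t},
\]
and $\nabla_{t,x}(\alpha'-\alpha)=\chi\,(-c,\xi)\cos\omega\phi+o(1)$ with $|c|\leq C$.

The changes of $\alpha$, $U_2$ and $\vu_2$ are $o(1)$. These changes and all other $o(1)$ terms vanish for $t\notin I_n$. We take $\omega$ so large that the sum of their absolute values is at most $2^{-k}\tau^2t^2/16$. This preserves \eqref{ind}.

\emph{Step 3. Summation.} Only finitely many steps affect a given compact subinterval of $(0,T]$. The process therefore defines a smooth solution $(\zeta^1,z^1)$ on $(0,T]\times\Omega$, with $\vf=0$. The leading terms of step $k$ are supported in $\operatorname{supp}G_k$, and these sets have bounded overlap. Consequently
\[
|\zeta^1-\zeta^0|+|z^1-z^0|\leq C\tau t,\qquad|\nabla_{t,x}(\alpha^1-\alpha^0)|\leq\frac C{\tau t}.
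\]
Since $\mu$ is Lipschitz and $\mu(\zeta^0,z^0)\geq\mu_0t$, it suffices to fix $\tau$ small.
\end{proof}

\subsection{The Baire category argument}

Let $\cX_0$ be the set of solutions $(\zeta,z)$ of the relaxed system with $\vf=0$ that are smooth on $(0,T]\times\Omega$, agree with $(\zeta^1,z^1)$ for $t$ near $0$, and satisfy
\[
\alpha=\alpha^1,\qquad|\zeta-\zeta^1|<\frac{\delta t}{3T},\qquad\mu(\zeta,z)>0\qquad\text{on }(0,T]\times\Omega .
\]
This set contains $(\zeta^1,z^1)$. Its elements extend continuously to $t=0$, where they equal $(\bar\zeta,\bar z)$. They are uniformly bounded, because $z$ lies in the convex hull of $\cC(\zeta)$.

Let $\cX$ be the closure of $\cX_0$ with respect to uniform convergence of $\zeta$ and weak convergence of $z$ in $L^2((0,T)\times\Omega)$. We give $\cX$ a complete metric that induces this topology, and we set
\[
\mathcal D(\zeta,z)=\int_0^T\!\!\int_\Omega\dist^2(z,\cC(\zeta))\dx\,{\rm d}t .
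\]
By Lemma \ref{l:geom}(ii), $\mathcal D>0$ on $\cX_0$.

\begin{lemma}\label{l:pert}
There is $C=C(N)$ such that every neighbourhood in $\cX$ of a point $(\zeta,z)\in\cX_0$ contains a point $(\zeta',z')\in\cX_0$ with $\|z'-z\|_{L^2}^2\geq C^{-1}\mathcal D(\zeta,z)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A segment at each point.} Fix a point of $(0,T)\times\Omega$, and let $\rho=\dist(z,\cC(\zeta))>0$. By Carath\'eodory's theorem, $z=\sum_{i=0}^N\gamma_iZ(\zeta,v_i)$ is a convex combination of points of $\cC(\zeta)$. Order the terms so that $\gamma_0$ is the largest weight and $i=1$ maximizes $\gamma_i|Z(\zeta,v_i)-Z(\zeta,v_0)|$. Set
\[
\hat z=\tfrac12\gamma_1\big(Z(\zeta,v_1)-Z(\zeta,v_0)\big).
\]
Then $\rho\leq|z-Z(\zeta,v_0)|\leq2N|\hat z|$. The points $z\pm2\hat z$ lie in the convex hull, so $\mu(\zeta,z\pm\hat z)>0$ by concavity.

Since $d\geq2$, there is a unit vector $\xi$ orthogonal to the difference of the velocities in $v_0$ and $v_1$. By Lemma \ref{l:geom}(iii), $\hat z$ satisfies \eqref{plane}, with $c$ the common normal velocity. Adding the same small multiple of $\xi$ to both velocities shifts $c$ and changes $\hat z$ only slightly. We may therefore assume that \eqref{nonres} holds at the given point, that $\mu(\zeta,z\pm\hat z)>0$, and that $|\hat z|>\rho/(3N)$. By continuity, these three properties hold, with the same $(\hat z,\xi,c)$, on all sufficiently small closed balls centred at the point.

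\emph{Step 2. Adding the waves.} By Vitali's covering theorem there are finitely many disjoint balls $B_l$ of this kind that carry at least half of the integral $\mathcal D(\zeta,z)$. Choose smooth functions $0\leq\psi_l\leq1$, supported in $B_l$, with $\int\psi_l^2\geq|B_l|/2$. Apply Lemma \ref{l:wave} on each ball in turn, with $\chi=0$ and $\psi=\psi_l$. This leaves $\alpha$ and $\vf$ unchanged, and gives
\[
\zeta'=\zeta+o(1),\qquad z'=z+\sum_l\psi_l\hat z_l\cos\omega_l\phi_l+o(1)
\]
as the frequencies are taken large one after another.

All changes occur in a compact subinterval of $(0,T)$. There the strict inequalities defining $\cX_0$, and those of Step 1, hold uniformly. Hence $(\zeta',z')\in\cX_0$ for large frequencies. Moreover, $(\zeta',z')\to(\zeta,z)$ in $\cX$, and
\[
\|z'-z\|_{L^2}^2\longrightarrow\frac12\sum_l|\hat z_l|^2\int\psi_l^2\ \geq\ \frac{\mathcal D(\zeta,z)}{72N^2}.
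\]
This proves the lemma.
\end{proof}

Consider the map $(\zeta,z)\mapsto z$ from $\cX$ to $L^2$ with its norm topology. It is a pointwise limit of continuous maps, namely of finite rank projections of $z$. By Baire's theorem, its points of continuity are dense in $\cX$.

Let $(\zeta,z)$ be such a point, and let $(\zeta_n,z_n)\in\cX_0$ converge to it. Lemma \ref{l:pert} gives $(\zeta_n',z_n')\in\cX_0$, converging to the same point, with $\mathcal D(\zeta_n,z_n)\leq C\|z_n'-z_n\|_{L^2}^2$. Both $z_n$ and $z_n'$ converge to $z$ strongly, so $\mathcal D(\zeta,z)=0$.

Thus $\{\mathcal D=0\}$ is dense in $\cX$. It is not all of $\cX$, since it does not meet $\cX_0$. Hence it is infinite.

\subsection{Conclusion of the proof of Theorem \ref{t:drag}}

Let $(\zeta,z)\in\cX$ satisfy $\mathcal D(\zeta,z)=0$. Then $z=Z(\zeta,v)$ a.e., with $|v-\bar v|\leq\delta$. The function $v$ is measurable, because $m_1=m-m_2$ and $\vq_1=\vq-\vq_2$. Let $V$ be the corresponding state. Different points of $\cX$ give different functions $V$. The bounds and the regularity stated in the theorem follow from Proposition \ref{p:force} and the definition of $\cX_0$. It remains to verify Definition \ref{d:sol}.

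\emph{The equations.} The relaxed system is affine in $z$, with coefficients that are continuous in $\zeta$, and $\alpha=\alpha^1$ is fixed. It therefore holds in the sense of distributions for every element of $\cX$. As $z=Z(\zeta,v)$, equations \eqref{R2} and \eqref{R3} are \eqref{BNa} and the balance laws of the solid, with the exchange terms \eqref{sources}. Subtracting the latter from the first three equations in \eqref{R1} gives the balance laws of the gas.

\emph{The entropy inequalities.} By \eqref{R1}, Proposition \ref{p:init} and \eqref{delta},
\[
\pt(m_1s_1)+\Div(\vq_1s_1)=\sigma\geq\Sigma_1(\bar V)+\sigma_*\geq\Sigma_1(V).
\]
For elements of $\cX_0$, the identity \eqref{gibbs} with $k=2$ follows from \eqref{R3}. With \eqref{R2} it gives
\[
\pt(m_2s_2)+\Div(\vq_2s_2)=\frac{\cQ+p_2\,a(\alpha)(p_2-p_1)}{\vt_2}.
\]
This equation is again affine in $z$, so it passes to the limit. Hence the entropy balance of the solid holds with equality.

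\emph{The initial datum.} Let $G$ be one of $m$, $\vq$, $\tr\Pi$, $\cS$, and let $\varphi\in C^1(\Omega)$. By \eqref{R1}, every element of $\cX_0$ satisfies
\[
\Big|\int_\Omega\big(G(t)-\bar G(0)\big)\varphi\dx\Big|\leq C\|\varphi\|_{C^1}\,t ,
\]
with a uniform constant. This bound holds on $\cX$ for a.e. $t$. In addition, $\zeta(t)\to\bar\zeta(0)$ uniformly. So, as $t\to0$ outside a null set, $V(t)$ and $\eta(V(t))$ converge weakly to $\bar V(0)$ and $\eta(\bar V(0))$. Therefore $\int_\Omega\eta(V(t)|\bar V(0))\dx\to0$. By \eqref{coerc}, $V(t)\to\bar V(0)$ in $L^2(\Omega)$. The proof of Theorem \ref{t:drag} is complete. \hfill$\Box$

\section{Derivation of the relative entropy inequality}\label{s:rel}

Let $V$ and $\tilde V$ be as in Theorem \ref{t:ws}, and set $X=V-\tilde V$, so that $X_0=\alpha-\tilde\alpha$. Whenever no argument is shown, $\cA^j$, $\cB^j$, $\cG$, $\cH$, $\ell^j$ and $R$ are evaluated at $\tilde V$. We write $\simeq$ for equality up to a term bounded by $Cg(t)\|X(t)\|_{L^2}^2$.

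By \eqref{crit}, the right-hand side of \eqref{abs} belongs to $L^1(0,T;L^\infty)$. The weak formulation therefore extends to $t=0$. The differential relations below are understood in integrated form, between $0$ and a.e. $t$.

\subsection{The relative entropy and the volume fraction}

\begin{lemma}\label{l:rel}
We have
\begin{align}
\ddt\int_\Omega\eta(V|\tilde V)\dx&\leq-\int_\Omega\ell^j(X)\,\partial_jX_0\dx+Cg\|X\|_{L^2}^2,\label{rel}\\
\ddt\int_\Omega X_0^2\dx&\leq Cg\|X\|_{L^2}^2 .\label{vol}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\Lambda=D\eta(\tilde V)$. We integrate the sum of the two entropy inequalities and subtract the entropy identity for $\tilde V$. We also subtract the difference of the equations \eqref{abs} for $V$ and $\tilde V$, tested with $\Lambda$. The left-hand side of \eqref{rel} is then at most $I_1+I_2+I_3$, where
\begin{align*}
I_1&=\int_\Omega\Big((D\eta(V)-\Lambda)\,\cG(V)-\cH(\pt\tilde V,X)\Big)\dx,\\
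I_2&=-\int_\Omega\cH\big(\partial_j\tilde V,\cF^j(V)-\cF^j(\tilde V)\big)\dx,\\
I_3&=-\int_\Omega\Lambda\Big((\cB^j(V)-\cB^j)\partial_j\alpha+\cB^j\partial_jX_0\Big)\dx .
\end{align*}
We use Taylor's formula and the equation $\pt\tilde V=\cG-\cA^j\partial_j\tilde V$, and we integrate by parts in the last term. This gives
\begin{align*}
I_1&\simeq\int_\Omega\cH(X,\cA^j\partial_j\tilde V)\dx,\\
I_2&\simeq-\int_\Omega\Big(\cH(\partial_j\tilde V,\cA^jX)+X_0\,\cH(\partial_j\tilde V,\cB^j)\Big)\dx,\\
I_3&\simeq\int_\Omega\Big(-\ell^j(X)\partial_j\alpha+X_0\,\cH(\partial_j\tilde V,\cB^j)+X_0\,\ell^j(\partial_j\tilde V)\Big)\dx .
\end{align*}
Adding these and using \eqref{sym} with $Y=\partial_j\tilde V$, we obtain \eqref{rel}.

\emph{Step 2.} Let $\tilde D=\pt+\tilde\vu_2\cdot\nabla$. By \eqref{BNa},
\begin{equation}\label{DX}
\tilde DX_0=S(V)-S(\tilde V)-(\vu_2-\tilde\vu_2)\cdot\nabla\alpha,\qquad\text{so that}\qquad|\tilde DX_0|\leq Cg|X| .
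\end{equation}
Multiplying by $2X_0$ and integrating gives \eqref{vol}.
\end{proof}

\subsection{The corrector}

The integral on the right of \eqref{rel} contains the term \eqref{bad}. To cancel it, we use symbols $b(t,x,\xi)$ that are smooth for $\xi\neq0$ and positively homogeneous in $\xi$, and the operators
\[
\Op(b)w=\sum_{k\in\mathbb Z^d\setminus\{0\}}b(t,x,k)\,\hat w(k)\,e^{ik\cdot x}.
\]
We need three standard facts; see \cite[Chapters I and VI]{Stein}. They are uniform in $t\in[0,T]$.
\begin{itemize}
\item[(P1)] If $b$ has degree $0$, then $\Op(b)$ is a Calder\'on--Zygmund operator, and $\|\Op(b)\|_{L^p\to L^p}\leq Cp$ for $2\leq p<\infty$.
\item[(P2)] If $b$ has degree $0$, then the commutator $[\tilde D,\Op(b)]$ is bounded on $L^2$.
\item[(P3)] If $b$ is real, scalar and of degree $1$, then $\Op(ib)+\Op(ib)^*$ is bounded on $L^2$.
\end{itemize}
We regard $\cH$ as a matrix and define
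\[
\Psi=\Op(\cH R)X_0 .
\]
This function is real, because the symbol is real and even. By (P1), (P2) and \eqref{DX},
\begin{equation}\label{Psi}
\|\Psi\|_{L^2}\leq C\|X_0\|_{L^2},\qquad\|\tilde D\Psi\|_{L^2}\leq Cg\|X\|_{L^2},\qquad\|\nabla\Psi\|_{L^p}\leq Cpg\quad(p\geq2).
\end{equation}
For the last bound we used $\partial_j\Op(b)=\Op(b)\partial_j+\Op(\partial_{x_j}b)$.

\begin{lemma}\label{l:corr}
We have
\[
\Big|\ddt\int_\Omega X\cdot\Psi\dx+\int_\Omega\ell^j(X)\,\partial_jX_0\dx\Big|\leq Cg\|X\|_{L^2}^2+C\int_\Omega|X|^2|\nabla\Psi|\dx .
\]
\end{lemma}

\begin{proof}
Subtract the equations \eqref{abs} for $V$ and $\tilde V$, and write $\cB^j\partial_jX_0=\partial_j(\cB^jX_0)-X_0\partial_j\cB^j$. We obtain
\[
\pt X+\partial_j(\cA^jX+\mathcal N^j)=\mathcal R,\qquad|\mathcal N^j|\leq C|X|^2,\qquad|\mathcal R|\leq Cg|X| .
\]
By \eqref{Psi}, $\Psi\in W^{1,1}(0,T;L^2)\cap L^1(0,T;H^1)$. By density it is an admissible test function, and
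\[
\ddt\int_\Omega X\cdot\Psi\dx=\int_\Omega\Big(X\cdot\tilde D\Psi+\mathcal R\cdot\Psi+\mathcal N^j\cdot\partial_j\Psi+(\cA^j-\tilde u_2^j)X\cdot\partial_j\Psi\Big)\dx .
\]
By \eqref{Psi}, the first three terms are bounded as claimed.

In the fourth term we have $\partial_j\Psi=\Op(i\xi_j\cH R)X_0$, up to an operator of degree zero applied to $X_0$. Take $Y=R$ in \eqref{sym} and multiply by $\xi_j$. By Lemma \ref{l:R},
\[
\cH\big(R,(\cA(\xi)-\tilde\vu_2\cdot\xi)X\big)=-\xi_j\ell^j(X)+\xi_j\ell^j(R)\,X_0 .
\]
Consequently,
\[
\int_\Omega(\cA^j-\tilde u_2^j)X\cdot\partial_j\Psi\dx\simeq-\int_\Omega\ell^j(X)\,\partial_jX_0\dx+\int_\Omega X_0\Op\big(i\xi_j\ell^j(R)\big)X_0\dx .
\]
The last integral is real. By (P3), it is bounded by $C\|X_0\|_{L^2}^2$.
\end{proof}

\section{The conditional weak--strong uniqueness principle}\label{s:ws}

We can now prove Theorem \ref{t:ws}. For a constant $K$, consider
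\[
\mathcal E(t)=\int_\Omega\Big(\eta(V|\tilde V)-X\cdot\Psi+KX_0^2\Big)\dx .
\]
We fix $K$ large. By \eqref{coerc}, the first bound in \eqref{Psi} and Young's inequality,
\[
C^{-1}\|X\|_{L^2}^2\leq\mathcal E\leq C\|X\|_{L^2}^2 .
\]
When Lemmas \ref{l:rel} and \ref{l:corr} are combined, the terms containing $\partial_jX_0$ cancel. We are left with
\begin{equation}\label{final}
\mathcal E(t)\leq\mathcal E(0)+C\int_0^t\Big(g\|X\|_{L^2}^2+\int_\Omega|X|^2|\nabla\Psi|\dx\Big){\rm d}s .
\end{equation}
Since $X$ is bounded, H\"older's inequality and \eqref{Psi} give, for a.e. time and every $p\geq2$,
\[
\int_\Omega|X|^2|\nabla\Psi|\dx\leq\big\||X|^2\big\|_{L^{p'}}\|\nabla\Psi\|_{L^p}\leq Cpg\,\|X\|_{L^2}^{2-2/p}.
\]
Let $y=\|X\|_{L^2}^2/C_1$, with $C_1$ so large that $y\leq e^{-2}$. At each time with $y>0$ we choose $p=\log(1/y)$. Then \eqref{final} becomes
\[
y(t)\leq Y(t):=C\,y(0)+C\int_0^tg\,y\log\frac1y\,{\rm d}s .
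\]
The function $y\log(1/y)$ increases on $(0,e^{-1})$. Hence $Y'\leq Cg\,Y\log(1/Y)$ as long as $Y<e^{-1}$. We integrate this inequality, first adding a small positive constant to $Y$ if $y(0)=0$. The result is
\[
y(t)\leq\big(C\,y(0)\big)^{\exp(-C\int_0^tg)} .
\]
If the right-hand side reaches $e^{-1}$, the bound remains true, because $y\leq e^{-2}$. This is \eqref{stab}, and Theorem \ref{t:ws} is proved. \hfill$\Box$

\end{document}
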